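\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\B}{\mathcal B}
\title{Bond sizes in graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bond is a minimal nonempty edge cut. We prove the bond analogue of Erd\H{o}s's conjecture on cycle lengths: for fixed $g\ge5$, every connected graph of minimum degree $d$ and girth at least $g$ has bonds of $\Omega\big(d^{\lfloor (g+1)/2\rfloor}\big)$ consecutive even sizes. This is the order of the least number of edges that the Moore bound allows, so the result is tight whenever that bound is. Minimum degree three already forces exponentially many consecutive even sizes in terms of $g$.

We then consider matroids. For large $d$, every simple regular matroid of cogirth $d$ has $d-1$ circuits whose sizes form an arithmetic progression with difference one or two. The number $d-1$ is best possible. For large $d$ this extends a theorem of Gao, Huo, Liu and Ma on graphs, and strengthens a theorem of Wei, Wu and Zhang which gives $d-1$ distinct sizes.
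\end{abstract}

\section{Introduction}

A {\sl bond} of a connected graph $G$ is the set of edges between the two parts of a partition of $V(G)$ into two connected sets. Let $\B(G)$ denote the set of sizes of bonds of $G$. Bonds are the matroid duals of cycles. Our aim is to show that degree and girth conditions force long intervals in $\B(G)$, and to deduce a sharp result on circuit sizes in regular matroids.

\medskip

Much is known about the corresponding questions for cycles. Bollob\'as~\cite{Bol} proved that large average degree forces cycles of all even lengths modulo $k$. Bondy and Vince~\cite{BV} showed that minimum degree three forces two cycles whose lengths differ by one or two, and Verstra\"ete~\cite{V} found cycles of $k$ consecutive even lengths in graphs of average degree at least $8k$. Call a set of integers {\sl admissible} if it is an arithmetic progression with difference one or two. Gao, Huo, Liu and Ma~\cite{GHLM} obtained the exact result that minimum degree $d$ forces $d-1$ admissible cycle lengths. Confirming a conjecture of Erd\H{o}s, Sudakov and Verstra\"ete~\cite{SV} proved that graphs of average degree $d$ and girth $g$ have cycles of $\Omega\big(d^{\lfloor (g-1)/2\rfloor}\big)$ consecutive even lengths.

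\medskip

Wei, Wu and Zhang~\cite{WWZ} study how far such results extend to bonds, and to circuits of binary matroids. Their theorems count distinct sizes and leave open whether the sizes can be taken consecutive. We settle this for bonds, and for regular matroids of large cogirth.

\subsection{Bonds in graphs of large girth}

It is shown in~\cite{WWZ} that a $2$-connected graph of minimum degree at least three and girth $g$ has roughly $3g/2$ bond sizes through any given edge. That paper also reports an earlier exponential lower bound on $|\B(G)|$ for $g\ge7$. The bonds in~\cite{WWZ} surround a growing induced tree. Adding a vertex $v$ to the tree increases the size by $d(v)-2$, so the sizes obtained can be far apart. Our first result gives an interval.

\begin{theorem}\label{main}
Fix $g\ge5$. If $G$ is a connected graph of minimum degree at least $d$ and girth at least $g$, then $\B(G)$ contains $\Omega\big(d^{\lfloor (g+1)/2\rfloor}\big)$ consecutive even integers.
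\end{theorem}

Here $d\to\infty$, and the implied constant depends only on $g$. No bond has more than $e(G)$ edges. For $g\in\{5,6,7,8,11,12\}$ and infinitely many $d$, incidence graphs of generalized polygons are $d$-regular, have girth at least $g$, and have $O\big(d^{\lfloor (g+1)/2\rfloor}\big)$ edges. So for these $g$ the theorem is best possible up to the constant, even as a bound on $|\B(G)|$. The same holds for every $g$ for which the Moore bound has the right order. The theorem fails for $g=3$ and $g=4$; see Section~5.

When the girth is large, no large degrees are needed.

\begin{theorem}\label{cubic}
If $G$ is a connected graph of minimum degree at least three and girth at least $g$, then $\B(G)$ contains $\Omega\big(2^{3g/16}\big)$ consecutive even integers as $g\to\infty$.
\end{theorem}

In particular, girth $O(\log k)$ suffices to force bonds of all even sizes modulo $k$, which is a dual form of Bollob\'as's theorem. Since there are cubic graphs of girth $g$ with $2^{O(g)}$ edges, the growth in Theorem~\ref{cubic} cannot be faster than exponential.

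\subsection{Circuits in regular matroids}

The {\sl cogirth} of a matroid is the least size of a cocircuit. A binary matroid is {\sl regular} if it has neither the Fano matroid $F_7$ nor its dual $F_7^*$ as a minor. Wei, Wu and Zhang~\cite{WWZ} considered simple connected binary matroids that do not have both of these minors. They proved that cogirth $d$ forces $d-1$ distinct circuit sizes, with the exceptions $F_7$, $F_7^*$ and $R_{10}$. For large $d$ we obtain the full conclusion of the theorem of Gao, Huo, Liu and Ma.

\begin{theorem}\label{matroid}
Let $d$ be sufficiently large. Let $M$ be a nonempty simple binary matroid of cogirth at least $d$ which does not have both an $F_7$-minor and an $F_7^*$-minor. Then $M$ has circuits of $d-1$ admissible sizes.
\end{theorem}

The cycle matroid of $K_{d+1}$ has cogirth $d$ and only $d-1$ circuit sizes, so this is sharp. In Section~5 we observe that the conclusion fails completely for general binary matroids.

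\medskip

In Section~2 we find three connected sets, each of which dominates the neighborhoods of many vertices. In Section~3 we move those vertices across a bond, most of them to change its size coarsely and a few to adjust it exactly. Theorem~\ref{matroid} is proved in Section~4.

\section{Connected dominating sets}

We write $d_Y(v)$ for the number of neighbors of $v$ in $Y$, and $N[U]$ for the set of vertices in $U$ or adjacent to $U$. A {\sl separation} of a graph is a partition $(L,S,R)$ of its vertex set with no edge between $L$ and $R$. Its order is $|S|$.

For the application to matroids we allow a few exceptional vertices. Throughout this section and in Theorem~\ref{tech} we assume the following.

\begin{quote}
$(\ast)$ The integer $g\ge5$ is fixed, $m=\lfloor (g-1)/2\rfloor$, and $d$ is sufficiently large. The graph $G$ is connected and has girth at least $g$. The set $Z\subsetneq V(G)$ has at most three vertices, and every vertex outside $Z$ has degree at least $d$.
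\end{quote}

Two vertices of $G$ have at most one common neighbor. A graph of average degree $a$ has a subgraph of minimum degree at least $a/2$, so the Moore bound gives
\begin{equation}\label{moore}
\text{every subgraph of $G$ of average degree $a\ge4$ has at least $(a/4)^m$ vertices.}
\end{equation}

We use three known results. The first is the separator theorem of Alon, Seymour and Thomas~\cite{AST}.

\begin{lemma}\label{ast}
An $N$-vertex graph with no $K_h$-minor has a separation $(L,S,R)$ with $|L|,|R|\le2N/3$ and $|S|\le h^{3/2}\sqrt N$.
\end{lemma}

The second is the linking lemma of Robertson and Seymour~\cite[Section 5]{RS}.

\begin{lemma}\label{rs}
Let $T$ be a set of vertices in a graph that has a clique minor with at least $2|T|$ branch sets. Suppose that no separation $(L,S,R)$ of order less than $|T|$ has $T\subset L\cup S$ and a branch set contained in $R$. Then for every partition of $T$ into nonempty sets $T_i$, there are disjoint connected sets $K_i$ with $K_i\cap T=T_i$.
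\end{lemma}

The third is due to Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK}.

\begin{lemma}\label{sample}
There is a constant $C$ with the following property. Choose each vertex of a $k$-connected $N$-vertex graph independently with probability $p\ge C\sqrt{(\log N)/k}$. Then the chosen vertices induce a connected graph with probability tending to one as $N\to\infty$.
\end{lemma}

\subsection{A well-connected subgraph}

Moving a vertex across a bond involves all of its edges. We therefore need a well-connected subgraph in which most vertices keep their whole neighborhood. We find it by taking a minimal set with small boundary, an idea used by K\"uhn and Osthus~\cite{KO2} among others. As in~\cite{SV}, the Moore bound shows that such a set is large.

Given an induced subgraph $H$ of $G$, call a vertex of $H$ {\sl clean} if all its neighbors in $G$ lie in $H$.

\begin{lemma}\label{piece}
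There are an integer $\theta$ with $\delta:=\theta^{10}\ge d/2$, a set $Y\subset V(G)\setminus Z$ of $n$ vertices of degree at least $\delta$, and an induced subgraph $H$ containing $Y$, such that:
\begin{enumerate}
\item[(i)] $n\ge\frac12(\delta/12)^m$, $|V(H)|\le2n$, and all but $o(n)$ vertices of $Y$ are clean;
\item[(ii)] $H$ is $\lfloor\theta/2\rfloor$-connected;
\item[(iii)] if $\kappa\ge\theta^6$, then every separation $(L,S,R)$ of $H$ of order at most $\kappa$ has $\min\{|L|,|R|\}\le\kappa^4$;
\item[(iv)] $H$ has a $K_h$-minor with $h=\lfloor n^{1/10}\rfloor$;
\item[(v)] at least $n^{2/3}$ clean vertices of $Y$ have degree less than $\delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[ c_\theta(Y)=\sum_{z\notin Y}\min\{1,d_Y(z)/\theta\}. \]
This quantity does not increase with $\theta$, and deleting a vertex from $Y$ increases it by at most one. Call $Y\subset V(G)\setminus Z$ a {\sl $\theta$-piece} if its vertices have degree at least $\theta^{10}$ in $G$, and
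\[ |Y|\ge\theta^9,\qquad c_\theta(Y)\le\theta^2|Y|^{2/3}. \]
The set $V(G)\setminus Z$ is a $\theta_0$-piece for $\theta_0=\lfloor d^{1/10}\rfloor$. Among all integers $\theta\ge\theta_0$ and all $\theta$-pieces $Y$, choose a pair with $n=|Y|$ minimum and, subject to this, with $\theta$ maximum. Put $s=\theta^2n^{2/3}$, and note that $s\le n/\theta$.

A {\sl hub} is a vertex $z\notin Y$ with $d_Y(z)\ge\theta$. Let $H$ be induced by $Y$ and the hubs, and call an edge from $Y$ to $V(G)\setminus V(H)$ {\sl loose}. There are at most $s$ hubs and at most $\theta s\le n$ loose edges. Thus $H$ has at most $2n$ vertices and average degree at least $(\delta-1)/2\ge\delta/3$. By \eqref{moore}, $2n\ge(\delta/12)^m$. In particular $n\ge\theta^{20}/288$, so $\theta s=o(n)$. This proves (i).

\medskip

Every $y\in Y$ has at least $\delta/2$ neighbors in $H$. Otherwise $y$ meets more than $\delta/2$ loose edges, and
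\[ c_\theta(Y-y)\le s-\frac{\delta}{2\theta}+1\le s-1\le\theta^2(n-1)^{2/3}. \]
Then $Y-y$ is a smaller $\theta$-piece.

\medskip

Let $(L,S,R)$ be a separation of $H$, and write $Y_L=Y\cap L$ and $Y_R=Y\cap R$. We claim that
\begin{equation}\label{sep}
\min\{|Y_L|,|Y_R|\}\le\max\{\theta^9,|S|^{3/2}\}.
\end{equation}
Suppose that $\theta^9<|Y_L|\le|Y_R|$, and put $\alpha=|Y_L|/n$ and $\beta=|Y_R|/n$. A vertex of $S$ contributes at most two to $c_\theta(Y_L)+c_\theta(Y_R)$. Any other vertex contributes no more than it does to $c_\theta(Y)$. Since neither $Y_L$ nor $Y_R$ is a $\theta$-piece,
\[ s\big(\alpha^{2/3}+\beta^{2/3}\big)<c_\theta(Y_L)+c_\theta(Y_R)\le s+2|S|. \]
Now $\beta^{2/3}\ge\beta\ge1-\alpha-|S|/n$ and $s\le n$, so $s(\alpha^{2/3}-\alpha)<3|S|$. As $\alpha\le1/2$, we have $\alpha^{2/3}-\alpha\ge\alpha^{2/3}/5$. Hence $\theta^2|Y_L|^{2/3}<15|S|$, which gives \eqref{sep}.

\medskip

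For (ii), suppose that $|S|\le\theta/2$ and that $L$ and $R$ are nonempty. A hub in $L$ has at least $\theta/2$ neighbors in $Y_L$, so in any case there is a vertex $y\in Y_L$. It has at least $\delta/3$ neighbors in $L$. Each hub among them has a neighbor in $Y_L-y$, and these neighbors are distinct because $G$ has no four-cycle. So $|Y_L|\ge\delta/6$, whether most neighbors of $y$ in $L$ are hubs or not. Likewise $|Y_R|\ge\delta/6$, contradicting \eqref{sep}.

For (iii), by \eqref{sep} we may assume that $|Y_L|\le\kappa^{3/2}$. Every hub in $L$ is adjacent to a pair of vertices of $Y_L\cup S$, and distinct hubs give distinct pairs. Thus $|L|\le\kappa^{3/2}+2\kappa^3\le\kappa^4$.

If (iv) fails, Lemma~\ref{ast} gives a separation with $|S|\le\sqrt2\,n^{0.65}$ and $|L|,|R|\ge n/3-|S|$. There are $o(n)$ hubs, so $|Y_L|,|Y_R|\ge n/4$. This contradicts \eqref{sep}.

For (v), let $Y'$ consist of the vertices of $Y$ of degree at least $\delta^2$. If $|Y\setminus Y'|\le2\theta s$, then $|Y'|\ge n/2\ge\theta^{18}$ and
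\[ c_{\theta^2}(Y')\le s+2\theta s\le\theta^4|Y'|^{2/3}. \]
Then $Y'$ is a $\theta^2$-piece, contrary to the choice of $Y$ and $\theta$. So more than $2\theta s$ vertices of $Y$ have degree less than $\delta^2$, and at most $\theta s$ of them are not clean.
\end{proof}

\subsection{Three connected sets}

If $n$ is polynomial in $\delta$, random subsets of $H$ are connected and dominating. For larger $n$, we first use the clique minor to replace $H$ by a graph of polynomial order.

\begin{lemma}\label{cores}
There are an integer $\delta\ge d/2$, disjoint connected sets $C_1,C_2,C_3$, and a set $U$ disjoint from $C_1\cup C_2\cup C_3\cup Z$, such that:
\begin{enumerate}
\item[(a)] every vertex of $N[U]$ has a neighbor in each $C_i$;
\item[(b)] every $u\in U$ has at most $d(u)/20$ neighbors in $C_1\cup C_2\cup C_3$;
\item[(c)] $\delta\le d(u)\le|U|^{3/4}$ for every $u\in U$;
\item[(d)] $\frac18(\delta/12)^m\le|U|\le\delta^{50(m+4)}$.
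\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{piece}, and put $k=\lfloor\theta/2\rfloor$ and $\kappa=\delta^{m+4}$. We first choose a set $U_0$ of clean vertices of $Y$ and a $k$-connected graph $H^*$ on at most $2\kappa^{50}$ vertices of $H$. The set $V(H^*)$ will contain $N[U_0]$, together with at least $k$ neighbors in $G$ of each vertex of $N[U_0]$.

\medskip

{\sl Case 1: $n\le\kappa^{50}$.} Let $H^*=H$. By \eqref{moore}, $H$ has $O(n^{3/2})$ edges. So by (i) we can choose $U_0$ to consist of at least $n/2$ clean vertices of $Y$ of degree at most $n^{2/3}$.

\medskip

{\sl Case 2: $n>\kappa^{50}$.} By (v), choose $U_0$ to consist of $\delta^{m+1}$ clean vertices of $Y$ of degree less than $\delta^2$. Form $P$ from $N[U_0]$ by adding $k$ neighbors in $H$ of each of its vertices. Then $|P|\le\kappa$. By (iv), fix a clique minor in $H$ with $h\ge3\kappa^4$ branch sets.

Choose a separation $(L,T,R)$ of $H$ of minimum order such that $P\subset L\cup T$ and $R$ contains a branch set. The separation $(\emptyset,P,V(H)\setminus P)$ qualifies, so $|T|\le\kappa$. Every branch set meets $R\cup T$. Hence $|R|\ge h-\kappa>\kappa^4$, and (iii) gives $|L|\le\kappa^4$.

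Let $H^*$ be obtained from $H[L\cup T]$ by making $T$ a clique. It is $k$-connected, because an excursion of a path of $H$ into $R$ can be replaced by an edge of this clique.

At least $2|T|$ branch sets avoid $L$, and Lemma~\ref{rs} applies to them and to $T$ in $H-L$. Indeed, if a separation $(L',S',R')$ of $H-L$ violated its hypothesis, then $(L\cup L',S',R')$ would contradict the minimality of $|T|$.

\medskip

In either case, put each vertex of $H^*$ independently into $D_1$, $D_2$ or $D_3$, with probability $1/100$ each, and otherwise into none of them. We have $\log|V(H^*)|=O(\log\theta)=o(k)$. By Lemma~\ref{sample}, Chernoff's inequality and a union bound, there is an outcome with the following properties:
\begin{itemize}
\item each $D_i$ is connected in $H^*$;
\item each vertex of $N[U_0]$ has a neighbor in $G$ in each $D_i$;
\item each $u\in U_0$ has at most $d(u)/20$ neighbors in $G$ in $D_1\cup D_2\cup D_3$;
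\item the set $U=U_0\setminus(D_1\cup D_2\cup D_3)$ contains at least half of $U_0$.
\end{itemize}

In Case 1 put $C_i=D_i$. In Case 2, apply Lemma~\ref{rs} to the partition of $T$ formed by the sets $T\cap D_i$ and the rest of $T$, omitting empty parts. Let $C_i$ be $D_i$ together with the connected set that contains $T\cap D_i$, if this part is nonempty. Then the sets $C_i$ are disjoint and connected in $G$, and $C_i\cap V(H^*)=D_i$.

Properties (a) and (b) follow. In Case 1 we have $|U|\ge n/4$, and in Case 2 we have $|U|\ge\delta^{m+1}/2\ge\delta^3/2$. This gives (c) and (d).
\end{proof}

\section{Bonds in graphs of large girth}

We now prove Theorem~\ref{main} in the following stronger form.

\begin{theorem}\label{tech}
Under the assumptions $(\ast)$, the graph $G$ has bonds of $\Omega(d^{m+1})$ consecutive even sizes. Their sides $(A,B)$ can be chosen so that $B\cap Z$ is the same for all of them.
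\end{theorem}

\begin{proof}
Apply Lemma~\ref{cores}, and call $C_1,C_2,C_3$ the {\sl cores}. By (a), the set $N[U]$ meets every core, and so any two cores are adjacent.

Since $G$ has no four-cycle, at most two vertices have more than $|U|/2$ neighbors in $U$. By (c) they are not in $U$. Add them to $C_1$ unless they already lie in a core. Now each $u\in U$ has at most $d(u)/20+2$ neighbors in the cores. Let $W$ be the set of vertices of $N[U]$ outside the cores.

Delete the cores and $W$ from $G$. Each remaining component has a neighbor in a core or in $W\setminus U$, and we assign it to one such core or vertex. A {\sl bundle} is a core or a vertex of $W$, together with the components assigned to it. The bundles are connected and partition $V(G)$. The bundle of a vertex of $U$ is just that vertex.

We shall put the bundles of $C_1$ and $C_2$ into $A$ and the bundle of $C_3$ into $B$. By (a), {\sl every} distribution of the other bundles between $A$ and $B$ then gives a bond. To move a vertex of $W$ will mean to move its bundle. Initially $W\subset A$.

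\medskip

{\sl Parity.} Call a bundle {\sl odd} if its degree sum is odd. The size of a bond has the parity of the number of odd bundles in $B$.

If some $y\in W$ has an odd bundle, reserve $y$ and let $U_1=U\setminus N[y]$. Otherwise let $U_1=U$. In this second case the three core bundles cannot all be odd, as the degree sum of $G$ is even. We relabel the cores so that the bundle of $C_3$ is not odd, and then all our bonds have even size.

In both cases $|U_1|\ge|U|/2-1$. Let $U_2\subset U_1$ be a set of at least $|U|/5$ vertices whose degrees have the same parity.

\medskip

{\sl Fine adjustment.} Put $t=3\lceil\log_2|U|\rceil$, so that $t=O(\log\delta)$ by (d). Repeat the following step $t$ times: select a remaining vertex of $U_2$ of largest degree, and discard it and its neighbors. Let $F$ be the set of selected vertices, $U_3$ the set of vertices that remain, and $\Delta\ge\delta$ the least degree in $F$. By (c),
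\[ |U_3|\ge|U|/5-t\big(|U|^{3/4}+1\big)\ge|U|/10. \]
The set $F$ is independent and has no neighbors in $U_3$. All degrees in $U_3$ are at most $\Delta$.

Let $x\in F$. At most $d(x)/20+2$ neighbors of $x$ lie in the cores, and at most $t$ are adjacent to another vertex of $F$. So at least $0.9\,d(x)$ neighbors of $x$ lie in $W$ and have no other neighbor in $F$. None of them is in $F\cup U_3$ or is the reserved vertex. By moving some of them to $B$, we can make $d_B(x)$ any integer between $d(x)/4$ and $d(x)/2$, independently for each $x\in F$. Thus we can prescribe the {\sl weight}
\[ w(x)=d(x)-2d_B(x) \]
to be any integer in $[0,\Delta/2]$ with the parity of $d(x)$.

Let $j$ be the largest integer with $2^j\le\Delta/2$, so that $3j\le t$. For each $1\le i\le j$, give three vertices of $F$ the weight $2^i$ if the degrees in $U_2$ are even, and the weight $2^i-1$ if they are odd. The sum of these weights is at least $3(2^{j+1}-2-j)\ge\Delta$. Their subset sums include every even integer in $[0,\Delta]$ in the first case, and every integer in $[0,\Delta]$ in the second.

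If a vertex $y$ was reserved, now place it on the side that makes the size of the bond even. This changes no weight. Let $b_0$ be the size of the resulting bond, which is even in all cases.

\medskip

{\sl Coarse adjustment.} Put $q=\lfloor(\delta/120)^m\rfloor$. By (d) we have $q\le|U|/10$, so we can choose a set $X\subset U_3$ of $q$ vertices. By \eqref{moore}, $G[X]$ has average degree at most $\delta/30$. A vertex $x\in X$ has at most one common neighbor with each vertex of $F$, and it is not adjacent to the reserved vertex. Hence at present
\[ d_B(x)\le d(x)/20+2+t\le0.15\,d(x). \]

Move the vertices of $X$ to $B$ one at a time, obtaining bonds of sizes $b_0,b_1,\dots,b_q$. Then $|b_{i+1}-b_i|\le\Delta$, and
\[ b_q-b_0\ \ge\ 0.7\sum_{x\in X}d(x)-2e(G[X])\ \ge\ q\delta/2. \]
If the degrees in $U_2$ are even, then every $b_i$ is even.

\medskip

Let $\ell$ be an even integer in $[b_0,b_0+q\delta/2]$, and let $i$ be the largest index with $b_i\le\ell$. Then $0\le\ell-b_i\le\Delta$, and $\ell-b_i$ is the total weight of some $F'\subset F$. Start from the bond of size $b_i$ and move $F'$ to $B$. Since $F$ is independent and has no neighbors in $X$, the new bond has size exactly $\ell$.

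We obtain at least $q\delta/4=\Omega(d^{m+1})$ consecutive even sizes. These bonds differ only in the positions of vertices of $U$, which is disjoint from $Z$.
\end{proof}

\subsection{Proof of Theorem \ref{cubic}}

We raise the degrees by contracting small trees, as in the work of K\"uhn and Osthus~\cite{KO1} on minors in graphs of large girth. Again we keep track of exceptional vertices.

\begin{theorem}\label{tech2}
Let $G$ be a connected graph which contains a cycle and has girth at least $g$, where $g$ is sufficiently large. Suppose that all vertices outside a set $Z$ of at most three vertices have degree at least three. Then $G$ has bonds $(A,B)$ of $\Omega(2^{3g/16})$ consecutive even sizes, all with the same set $B\cap Z$.
\end{theorem}

\begin{proof}
Put $\rho=\lfloor(g-5)/16\rfloor$. Choose a maximal set of {\sl centers} at pairwise distance greater than $2\rho$. A breadth-first search started from all centers at once partitions $V(G)$ into trees of radius at most $2\rho$. Each tree contains the ball of radius $\rho$ about its center.

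Contract these trees to obtain a multigraph $G'$. A cycle of length at most four in $G'$, including a loop or a pair of parallel edges, would give a cycle of length at most $4(4\rho+1)<g$ in $G$. So the trees are induced, and $G'$ is simple with girth at least five. It contains a cycle, and hence has at least five vertices.

A tree disjoint from $Z$ has $N\ge2^\rho$ vertices, and at least $3N-2(N-1)>2^\rho$ edges leave it. Apply Theorem~\ref{tech} to $G'$, with girth five, with $d=2^\rho$, and with the trees that meet $Z$ as exceptional vertices. This gives $\Omega(2^{3\rho})$ consecutive even bond sizes. Every bond of $G'$ is a bond of $G$.
\end{proof}

\section{Circuits in regular matroids}

As in~\cite{WWZ}, we use Seymour's decomposition to reduce to cycles and bonds of graphs. We regard elements of binary matroids as vectors over $GF(2)$, and write $\sigma(X)$ for the sum of a set $X$. The circuits are the minimal nonempty sets with sum zero.

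Let $M_1$ and $M_2$ be binary matroids with ground sets $E_1$ and $E_2$. Suppose that $T=E_1\cap E_2$ is empty, a single non-loop element, or a three-element circuit of both, and that $T$ contains no cocircuit of either. Represent the two matroids so that their spans meet exactly in the span $\langle T\rangle$. The matroid on $(E_1\cup E_2)\setminus T$ is then called their $1$-, $2$- or $3$-{\sl sum}, respectively. Each $E_i\setminus T$ is required to have at least $1$, $2$ or $4$ elements, respectively.

The next lemma is obtained by taking a leaf of the decomposition tree in Seymour's theorems~\cite[(7.6), (14.3)]{S}. For the tree form of the decomposition, see also~\cite{AF}.

\begin{lemma}\label{leaf}
Let $M$ be a binary matroid which does not have both an $F_7$-minor and an $F_7^*$-minor. Then $M=M_1$, or $M$ is a $1$-, $2$- or $3$-sum of $M_1$ and $M_2$, where $M_1$ is graphic, cographic, or isomorphic to one of $R_{10}$, $F_7$ and $F_7^*$.
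\end{lemma}

For the graphic case we use the following extension of a theorem in~\cite{GHLM}, due to Chiba, Ota and Yamashita~\cite{COY}.

\begin{lemma}\label{coy}
Let $x\ne y$ and $z$ be vertices of a simple $2$-connected graph, where possibly $z\in\{x,y\}$. Suppose that the graph has some other vertex, and that all other vertices have degree at least $d$. Then there are $xy$-paths of $d-1$ admissible lengths, each length being at least two.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{matroid}]
Apply Lemma~\ref{leaf}, with $T=\emptyset$ if $M=M_1$. The set $E_1\setminus T$ consists of distinct nonzero vectors, and it has more elements than $\langle T\rangle$ has nonzero vectors. So $T$ does not span $M_1$, and some cocircuit of $M_1$ avoids $T$.

Any cocircuit of $M_1$ avoiding $T$ is the support of a linear functional vanishing on $T$. This functional extends by zero to the span of $E_2$. Hence the cocircuit contains a cocircuit of $M$, and has size at least $d$. Taking $d>10$, we conclude that $M_1$ is graphic or cographic. Note also that $E_2\setminus T$ spans $T$.

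\medskip

{\sl Case 1: $M_1$ is the cycle matroid of a graph $G$.} We may assume that $G$ has no isolated vertices. The graph $G-T$ is simple. Since some cocircuit avoids $T$, some vertex is not incident with $T$. Every such vertex has degree at least $d$.

If $T\ne\emptyset$, choose a smallest set $D\subset E_2\setminus T$ whose sum is an element $e=xy$ of $T$. No nonempty proper subset of $D$ has its sum in $\langle T\rangle$. It follows that $P\cup D$ is a circuit of $M$ for every $xy$-path $P$ in $G-T$. If $T=\emptyset$, let $e=xy$ be any edge and put $D=\{e\}$. The same conclusion then holds for $xy$-paths in $G-e$.

Let $G'=G-(T\setminus\{e\})$. If $T$ is a triangle, let $z$ be its third vertex, and otherwise let $z=x$. If this third vertex has degree at most one in $G'$, delete it. In that event redefine $z$ to be its neighbor, or to be $x$ if it had none. Now all vertices of $G'$ other than $x$ and $y$ have degree at least two. There are vertices other than $x,y,z$, and all of them have degree at least $d$.

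If $G'$ is $2$-connected, apply Lemma~\ref{coy} to its underlying simple graph. Adding $D$ to the resulting paths gives the required circuits.

Otherwise $G'$ has an end-block $J$ that does not contain $e$. Let $x'$ be its cut vertex, or any of its vertices if $J$ is a component. The other vertices of $J$ differ from $x$ and $y$, and all their edges lie in $J$. So $J$ is simple and $2$-connected, and its vertices other than $x'$ and $z$ have degree at least $d$. In particular $J$ has more than $d$ vertices. Apply Lemma~\ref{coy} in $J$ to $x'$ and a neighbor $y'$ of $x'$, with $z$ as the third vertex if it lies in $J$. Adding the edge $x'y'$ to the paths gives cycles of $G-T$ of $d-1$ admissible lengths. These are circuits of $M$.

\medskip

{\sl Case 2: $M_1$ is the bond matroid of a connected graph $G$.} The sets with sum zero in $M_1$ are the edge cuts of $G$, and the cocircuits are the cycles of $G$. Hence some component $G_0$ of $G-T$ contains a cycle, and $G_0$ has girth at least $d$.

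Let $Z$ be the set of vertices of $G_0$ incident with $T$. Since $T$ has at most one edge or is a bond with three edges, $|Z|\le3$. Since $M$ is simple, the other vertices of $G_0$ have degree at least three. For large $d$, Theorem~\ref{tech2} gives bonds of $G_0$ of $d-1$ consecutive even sizes, with sides $(A,B)$ for which $B\cap Z$ is fixed.

Let $C$ be one of these bonds. The edges of $G$ leaving $B$ form the set $C\cup T'$, where $T'\subset T$ depends only on $B\cap Z$. So $\sigma(C)=\sigma(T')$ is the same vector $v\in\langle T\rangle$ for all our bonds. No nonempty proper subset $C'\subset C$ has $\sigma(C')\in\langle T\rangle$. Otherwise $C'$ together with a subset of $T$ would be a cut of $G$, and $C'$ would be a cut of $G_0$.

Choose an independent set $D\subset E_2\setminus T$ with $\sigma(D)=v$, taking $D=\emptyset$ if $v=0$. A subset of $C\cup D$ with sum zero meets $C$ in $\emptyset$ or in $C$. As $D$ is independent, that subset is $\emptyset$ or $C\cup D$. Thus the sets $C\cup D$ are circuits of $M$, and their sizes form an arithmetic progression of length $d-1$ with difference two.
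\end{proof}

\section{Concluding Remarks}

$\bullet$ {\bf Small girth.} The condition $g\ge5$ in Theorem~\ref{main} is necessary. The graph $K_{d+1}$ has only $\lceil d/2\rceil$ bond sizes. For even $d$, every bond of $K_{d,d}$ has size $d^2/2-2xy$ for some integers $x,y$ with $|x|,|y|\le d/2$. By Erd\H{o}s's multiplication table theorem there are only $o(d^2)$ such numbers.

\bigskip

$\bullet$ {\bf Constants.} We did not optimize the exponent $3/16$ in Theorem~\ref{cubic}, and we make no claim that it improves earlier bounds on the number of distinct bond sizes. The Moore bound suggests that $1/2$ may be the truth. Our proof of Theorem~\ref{matroid} does not cover small $d$. Some restriction is needed, since $R_{10}$ has cogirth four and only two circuit sizes.

\bigskip

$\bullet$ {\bf Binary matroids.} For $t\ge1$, the Reed--Muller code $RM(t,2t+1)$ is self-dual, has minimum distance $2^{t+1}$, and has all weights divisible by four. The associated binary matroid is simple and has cogirth $2^{t+1}$, yet no two of its circuits differ in size by one or two. This example has only twice as many elements as its rank. We do not know whether every simple binary matroid with sufficiently many elements per unit of rank has circuits of $k$ consecutive even sizes.

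\end{document}
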